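\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
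\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The Mordell conjecture for superelliptic curves over cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30; 11R23; 14G05}

\begin{abstract}
Let $p\geq 5$ be a prime and $K$ an abelian number field. A conjecture of Parshin and Zarhin predicts that a curve of genus at least two has finitely many points over $K(\mu_{p^\infty})$. We prove this for the curves $y^p=f(x)$, where $f$ has degree less than $p$ and splits over $K$, provided that the $p$-adic distances between the roots of $f$ are invariant under complex conjugation. The proviso is automatic if the roots are real, and for a given $f$ it holds for all but finitely many $p$. Nothing is assumed about the rank, the Selmer group or the $L$-function of the Jacobian variety. The proof combines $(1-\zeta_p)$-descent with a computation of the Hodge--Tate differentials of the curve, and it applies over every CM field containing $\mu_p$ whose cyclotomic $\mu$-invariant vanishes.
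\end{abstract}

\maketitle

\medskip\noindent{\bf Notations.} Throughout, $p\geq 5$ is a prime. For a field $L$ of characteristic zero put $L_n=L(\mu_{p^n})$ and $L_\infty=\bigcup_n L_n$. The absolute value of $\BC_p$ is normalized by $|p|=p^{-1}$. Its valuation ring is $\CO$, its residue field is $k=\ov{\BF}_p$, and a tilde denotes reduction. We put
\[\theta=p^{-1/(p-1)},\qquad \vartheta=p^{-1/(p^2(p-1))}.\]
These are the distances from $1$ to the roots of unity of order $p$ and $p^3$. A bar denotes the complex conjugation of a CM field, and for an embedding $\iota$ of such a field in $\BC_p$ we write $\ov\iota(x)=\iota(\ov x)$. The symbol $o(1)$ refers to $n\to\infty$. It may depend on the curve and on the fields fixed in advance, but never on the points or elements under consideration.

\section{Introduction}

Let $K$ be a number field and let
\[f(x)=c\prod_{i=1}^s(x-e_i)^{m_i},\qquad c\in K^\times,\quad e_i\in K,\quad m_i\geq 1,\]
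be a polynomial with $s\geq 2$ distinct roots and of degree $d=m_1+\cdots+m_s<p$. Let $C$ be the smooth projective model of the superelliptic curve
\[y^p=f(x).\]
It is a cyclic cover of $\BP^1$ branched at $e_1,\dots,e_s$ and $\infty$, and its genus is $(p-1)(s-1)/2\geq 2$. For $s=2$ one obtains the twisted quotients of the Fermat curve of degree $p$. In general these curves depend on $s-2$ moduli. We write $J$ for the Jacobian variety of $C$.

Each of the sets $C(K_n)$ is finite, by Faltings \cite{Faltings83}. Parshin and Zarhin \cite[p.~91]{ZP} conjectured that the Mordell conjecture remains true over the cyclotomic $\BZ_p$-extension of any number field. For our curves this says that
\begin{equation}\label{pz}
\#C(K_\infty)<\infty.
\end{equation}
Their conjecture would follow from that of Mazur \cite{Mazur72}, according to which the Mordell--Weil group of an abelian variety over such a field is finitely generated. Siksek and Visser \cite{SV} showed that the theorems of Siegel and Shafarevich can fail over cyclotomic $\BZ_p$-extensions, so Faltings' proof does not carry over to this setting.

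The cases of the conjecture which we know from the literature are all obtained by bounding the rank of a quotient of the Jacobian variety. Mazur's control theorem \cite{Mazur72} does this for an abelian variety with good ordinary reduction above $p$ and finite $p^\infty$-Selmer group. The theorems of Kato and Rohrlich \cite{Kato04,Rohrlich84} do it for the quotients of $J_1(N)$ over abelian fields; see \cite[Theorem 1.24]{Greenberg01} for the application to curves and \cite{PT26} for a recent version which is uniform in $p$. For good supersingular reduction, Lei and Ponsinet \cite{LP20} give a criterion which assumes that certain signed Selmer groups are cotorsion. These results do not cover the family above. Its Jacobian varieties have potentially good reduction of $p$-rank zero (Proposition \ref{reduction}), and we shall assume nothing about their Selmer groups or their modularity.

When the roots of $f$ lie in a CM field, we consider the following Hypothesis $(\mathbf R)$:
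\[\text{for all $i\neq j$, the quotient $(e_i-e_j)/(\ov e_i-\ov e_j)$ is a unit at every place above $p$.}\leqno{(\mathbf R)}\]
Our main result is as follows.

\begin{thm}\label{main-intro}
Let $p\geq 5$ be a prime and $K$ an abelian number field. Let $f\in K[x]$ be a polynomial of degree less than $p$ which splits over $K$, has at least two distinct roots, and satisfies the Hypothesis $(\mathbf R)$. Then the curve $y^p=f(x)$ has only finitely many points over $K(\mu_{p^\infty})$.
\end{thm}

This is a special case of Theorem \ref{main}, where $K$ is any CM field containing $\mu_p$ whose Iwasawa $\mu$-invariant vanishes. The prime $p$ may be irregular, the constant $c$ is arbitrary, and the roots may be congruent to one another modulo any power of $p$. The Hypothesis $(\mathbf R)$ is often automatic.

\begin{coro}\label{examples-intro}
Let $K$ be an abelian number field, and let $f\in K[x]$ split over $K$ and have at least two distinct roots. The curve $y^p=f(x)$ has only finitely many points over $K(\mu_{p^\infty})$
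\begin{itemize}
\item[1.] for every prime $p\geq 5$ with $p>\deg f$, if the roots of $f$ are all real or are all roots of unity;
\item[2.] for all but finitely many primes $p$, in every case.
\end{itemize}
\end{coro}

For instance, (\ref{pz}) holds over every abelian field for the Erd\H{o}s--Selfridge curves and the Nagell--Ljunggren curves
\[y^p=x(x+1)\cdots(x+m-1)\quad(2\leq m<p),\qquad y^p=\frac{x^m-1}{x-1}\quad(3\leq m\leq p).\]

\begin{remark}
The theorem passes to every curve which dominates $C$ over $K_\infty$, such as $y^N=f(x)$ with $p\mid N$. The conjecture of Parshin and Zarhin for general curves remains open. Our method needs the prime of the tower to be the degree of the cover, and we do not prove that $J(K_\infty)$ is finitely generated.
\end{remark}

In \S2 we collect what is needed about $J$. A primitive $p$-th root of unity $\zeta$ acts on $C$ through the coordinate $y$. This gives the endomorphism $\Pi=[\zeta]-1$ of $J$, and it splits the holomorphic differentials into eigenspaces $\Omega_h$, $h\in\BF_p^\times$. The inequality $d<p$ forces
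\begin{equation}\label{vanishing-intro}
\Omega_{-1}=0.
\end{equation}

In \S3 we work over $\BC_p$. To an element $t$ of the Tate module of $J$, Tate \cite{Tate67} attached a holomorphic differential $\omega_t=\sum_h\omega_{t,h}$. Starting from Coleman's description of $\omega_t$ by logarithmic derivatives \cite{Coleman84}, we express the reductions of the $\omega_{t,h}$ by the Cartier operator (Proposition \ref{cartier}). The resulting forms are of the kind used by Schechtman and Varchenko \cite{SchV19} to solve the KZ equations modulo $p$. We then estimate the integrals of the $\omega_{t,h}$ from a point of $C(K_n)$ to one of its conjugates over $K_{n-1}$. Unless the point lies deep in one of the annuli determined by the branch points, the component $h=1$ is asymptotically as large as any other.

In \S4 we carry out the descent via $\Pi$ over the fields $K_n$. By the theorem of Ferrero and Washington \cite{FW79}, the global descent classes are real up to a subspace of bounded dimension. We convert this into an approximate symmetry between the components $h$ and $-h$. Suppose $\mu_p\subset K$. An element $t$ of the Tate module has an image $[t]$ in $J[\Pi]\subset J(K)$. For $D\in J(K_n)$, let $M(D)$ be the largest absolute value of the integrals $\int_{\iota D}\omega_{t,h}$, taken over all $t$, all $h$ and all embeddings $\iota:K_\infty\to\BC_p$.

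\begin{thm}\label{symmetry-intro}
Suppose $K$ is abelian and contains $\mu_p$, and $n$ is sufficiently large. Let $D\in J(K_n)$ have trace zero in $J(K_{n-1})$. If $t$ and $t'$ are elements of the Tate modules at $\iota$ and $\ov\iota$ with $[t]=[t']$, then
\[\left|\int_{\iota D}\omega_{t,h}-\int_{\ov\iota D}\omega_{t',-h}\right|\leq p^{-1/(2p)}M(D)\qquad\text{for all }h\in\BF_p^\times.\]
\end{thm}

This is Theorem \ref{symmetry}. The idea of playing the real units of a cyclotomic field against the local conditions at $p$ goes back to Faddeev's descent on the Fermat quotients \cite{Faddeev61}. McCallum \cite{McCallum92,McCallum94} combined it with $p$-adic integration to study rational points. The Ferrero--Washington theorem was used together with a parity condition by Greenberg and Vatsal \cite{GV00} for ordinary elliptic curves.

In the final section we put the two halves together. By (\ref{vanishing-intro}) and Theorem \ref{symmetry-intro}, the component $h=1$ is never dominant. This leaves only the points lying deep in an annulus, and the Hypothesis $(\mathbf R)$ is used to exclude them.

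\section{The Jacobian Varieties of Superelliptic Curves}

From now on $K$ is a CM field containing $\mu_p$, and $\zeta\in K$ is a primitive $p$-th root of unity. The polynomial $f$ and the curve $C$ are as in the introduction. In particular $s\geq 2$ and $d<p$.

\subsection{The $\Pi$-torsion and the descent maps}

The automorphism $[\zeta](x,y)=(x,\zeta y)$ has quotient $\BP^1$, so it gives an action of $\BZ[\zeta]$ on $J$. Put $\Pi=[\zeta]-1$. The Rosati involution of the canonical polarization sends $[\zeta]$ to $[\zeta]^{-1}$. Let $O_i$ and $O_\infty$ be the points of $C$ above $e_i$ and $\infty$. For $b=(b_i)\in\BF_p^s$ put
\[D_b=\sum_{i=1}^s b_i\,[O_i-O_\infty]\in J[\Pi].\]

\begin{lem}\label{torsion}
The map $b\mapsto D_b$ induces an isomorphism $\BF_p^s/\langle(m_1,\dots,m_s)\rangle\simeq J[\Pi]$. In particular $J[\Pi]\subset J(K)$.
\end{lem}
\begin{proof}
We have $D_b=0$ if and only if $\prod(x-e_i)^{b_i}$ is a $p$-th power in $\ov\BQ(C)$. By Kummer theory this happens exactly when $b$ is a multiple of $(m_i)$. The induced injection is onto because $\Pi$ has degree $p^{2\dim J/(p-1)}=p^{s-1}$.
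\end{proof}

Let $L\supset K$ be a field and $D\in J[p](L)$. For $Q\in J(L)$ choose $Q'$ with $pQ'=Q$. The cocycle $g\mapsto e_p(gQ'-Q',D)$, where $e_p$ is the Weil pairing, has a class in $\mathrm H^1(L,\mu_p)$. This defines a homomorphism
\[\delta_D:J(L)\longrightarrow L^\times/L^{\times p}.\]
We use two standard facts about it; see \cite[\S\S2--3]{Schaefer98}, or \cite[\S4.1]{Shu} for the case $s=2$. First, if $G$ is a function whose divisor is $p$ times a divisor in the class $D$, then $\delta_D$ is evaluation of $G^{\pm1}$ on divisors, the sign depending only on conventions. Second, the annihilator of $J[\Pi]$ under $e_p$ is $\Pi J[p]$, so that the maps $\delta_D$ with $D\in J[\Pi]$ give an injection
\begin{equation}\label{descent}
J(L)/\Pi J(L)\hookrightarrow\Hom\big(J[\Pi],L^\times/L^{\times p}\big).
\end{equation}

\subsection{Differentials and reduction}

Fix an embedding of $K$ in $\BC_p$, which we suppress until \S\ref{global}. For $h\in\BF_p^\times$ let $\Omega_h$ be the space of holomorphic differentials on $C_{/\BC_p}$ of the form $y^h\phi(x)\,dx$. Here $\phi$ is a rational function, whose finite poles are among the $e_i$. In formulae we represent $h$ by an integer with $1\leq h\leq p-1$. We have
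\[\mathrm H^0(C_{/\BC_p},\Omega^1)=\bigoplus_{h\in\BF_p^\times}\Omega_h,\]
and $[\zeta]^*$ acts on $\Omega_h$ as $\zeta^h$.

\begin{lem}\label{vanishing}
The space $\Omega_{-1}$ is zero.
\end{lem}
\begin{proof}
Suppose $\phi(x)\,dx/y$ is holomorphic and nonzero. Its order at $O_i$ is $p\,\ord_{e_i}(\phi)+p-1-m_i$, so $\phi$ is a polynomial. Its order at $O_\infty$ is then $-p\deg\phi-p-1+d<0$, a contradiction.
\end{proof}

\begin{prop}\label{reduction}
At every place above $p$, the abelian variety $J$ has potentially good reduction of $p$-rank zero.
\end{prop}
\begin{proof}
Take a semi-abelian model over a finite extension. If its special fibre has positive toric rank or positive $p$-rank, then the maximal multiplicative subgroup of its formal group is nonzero. The cocharacter group of this subgroup is a nonzero free $\BZ_p[\zeta]$-module. Hence every primitive $p$-th root of unity is an eigenvalue of $[\zeta]$ on $\Lie(J)\otimes\BC_p$, contrary to Lemma \ref{vanishing}.
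\end{proof}

\section{Hodge--Tate Differentials}

\subsection{Tate's construction}\label{tate}

Let $\CJ$ be the abelian scheme over $\CO$ extending $J_{/\BC_p}$, and let $\wh J\subset J(\BC_p)$ be the kernel of reduction. By Proposition \ref{reduction}, the $p$-divisible group of $\CJ$ is connected. The logarithm $\wh J\to\Lie(J)\otimes\BC_p$ is therefore surjective with kernel $J[p^\infty]$. We identify holomorphic differentials on $C$ with linear forms on the Lie algebra, and write $\int_D\omega=\omega(\log D)$ for $D\in J(\BC_p)$.

Let $T$ be the $p$-adic Tate module of $J_{/\BC_p}$. We recall the following from \cite[\S4, Proposition 11]{Tate67}. By Cartier duality and the principal polarization, each $t\in T$ is a homomorphism $\CJ[p^\infty]\to\mu_{p^\infty}$ over $\CO$. It induces a character
\[\chi_t:\wh J\longrightarrow\{u\in\BC_p:|u-1|<1\},\]
which agrees with the Weil pairing against $t$ on $J[p^\infty]$, and a holomorphic differential $\omega_t$ such that
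\[\log\chi_t(Q)=\omega_t(\log Q).\]
Both depend $\BZ_p$-linearly on $t$ and are compatible with continuous automorphisms of $\BC_p$. The $\omega_t$ span the space of holomorphic differentials.

Write $\omega_t=\sum_h\omega_{t,h}$ with $\omega_{t,h}\in\Omega_h$. Since $[\zeta]^{-1}$ is the adjoint of $[\zeta]$,
\begin{equation}\label{semilinear}
\omega_{[\zeta]t,h}=\zeta^{-h}\omega_{t,h}.
\end{equation}
Finally, put
\[t^*=(p/\Pi)\,t,\qquad [t]=t^*\bmod pT.\]
The map $t\mapsto[t]$ is a surjection $T\to J[\Pi]$ with kernel $\Pi T$.

\subsection{Reduction at the vertices}

For a closed disc $B\subset\BC_p$ of radius $r(B)>0$, let $|\cdot|_B$ be the associated Gauss norm on $\BC_p(x)$. For $\omega=y^h\phi(x)\,dx$ put
\[\|\omega\|_B=|f|_B^{h/p}\,|\phi|_B\,r(B).\]

We call a closed disc $B$ a \emph{vertex} if it has centre $e_i$ and radius $|e_i-e_j|$ for some $i\neq j$. For such a disc put $x_B=(x-e_i)/(e_j-e_i)$. Rescale $f$ and $y$ to $f_B$ and $y_B$, with $y_B^p=f_B$, so that $|f_B|_B=1$ and
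\[\wt f_B=\prod_{l=1}^r(x_B-a_l)^{w_l},\qquad r\geq 2,\]
with distinct $a_l\in k$. The points $a_1,\dots,a_r,\infty$ of $\BP^1(k)$ are the \emph{directions} of $B$. Their \emph{weights} are $w_1,\dots,w_r$ and $p-\sum w_l$. Thus a vertex has at least three directions, and their weights are positive integers with sum $p$. The weight of a direction $a$ is congruent to $\ord_a(\wt f_B)$ modulo $p$.

For $b\in\BF_p^s$ let $b(a_l)$ be the sum of the $b_i$ over the roots $e_i\in B$ which reduce to $a_l$, and put
\[\eta_B(b)=\sum_{l=1}^r b(a_l)\frac{dx_B}{x_B-a_l},\qquad N_B=\{D_b:\eta_B(b)=0\}\subset J[\Pi].\]

\begin{lem}\label{two-vertices}
If $B$ and $B'$ are distinct vertices, then $N_B+N_{B'}=J[\Pi]$.
\end{lem}
\begin{proof}
We may assume that $B'$ does not contain $B$. Let $I=\{i:e_i\in B'\}$. The roots $e_i$, $i\in I$, either all lie outside $B$ or all reduce to one direction of $B$. So $N_B$ contains $D_b$ whenever $b$ is supported on $I$ and has sum zero. Also $N_{B'}$ contains $D_b$ whenever $b$ is supported off $I$. These vectors span the hyperplane $\sum_{i\in I}b_i=0$. That hyperplane does not contain $(m_i)$, since $0<\sum_{i\in I}m_i<p$. Now apply Lemma \ref{torsion}.
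\end{proof}

Let $\CC$ denote the Cartier operator on the differentials of $k(x_B)$.

\begin{prop}\label{cartier}
Let $B$ be a vertex, and let $t\in T$ with $[t]=D_b$. Then
\[\omega_{t,h}=\frac{\zeta^{-h}-1}{p}\,y_B^h\,\phi\,dx_B,\]
where $\phi\in\BC_p(x)$ satisfies $|\phi|_B\leq 1$ and
\[\wt\phi\,dx_B=\pm\,\CC\big(\wt f_B^{-h}\eta_B(b)\big).\]
\end{prop}
\begin{proof}
Let $\CR_0$ be the valuation ring of $|\cdot|_B$. Since $\wt f_B$ is not a $p$-th power, the ring
\[\CR=\bigoplus_{h=0}^{p-1}y_B^h\CR_0\]
is a valuation ring of $\BC_p(C)$, with the same value group as $\BC_p$ and with residue field $k(x_B^{1/p})$. The derivation $\partial=y\,d/dy$ satisfies $\partial x_B=pf_B/(df_B/dx_B)$, and $df_B/dx_B$ is a unit of $\CR_0$. Hence $\partial$ preserves $\CR$.

Let $t_1\in J[p]$ be the reduction of $t$. Let $G\in\CR^\times$ be a function whose divisor is $p$ times a divisor in the class $t_1$. We have the congruence
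\begin{equation}\label{coleman}
\omega_t(\partial)\equiv\pm\,\partial G/G\pmod{p\CR}.
\end{equation}
This is the first level of Coleman's formula \cite{Coleman84}, and we recall why it holds. For a local $\CO$-algebra $S$, flat Kummer theory gives a homomorphism $\delta_{t_1}:\CJ(S)\to S^\times/S^{\times p}$, functorial in $S$. The generic point of $C$ gives a point $Q\in\CJ(\CR)$ with $\delta_{t_1}(Q)=G^{\pm1}$. Take $S=(\CR/p\CR)[\varepsilon]/(\varepsilon^2)$, and map $\CR$ to $S$ by $u\mapsto u+\varepsilon\,\partial u$ and by $u\mapsto u$. The difference of the two images of $Q$ is an infinitesimal point $Q_\varepsilon$, and $\delta_{t_1}(Q_\varepsilon)=1\pm\varepsilon\,\partial G/G$. On the other hand, $t$ maps the Kummer sequence of $\CJ[p^\infty]$ to that of $\mu_{p^\infty}$. So $\delta_{t_1}(Q_\varepsilon)$ is the class of $t(Q_\varepsilon)=1+\varepsilon\,\omega_t(\partial)$. As $p$-th powers in $S$ have no $\varepsilon$-term, (\ref{coleman}) follows.

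Let $\tau$ denote the push-forward by $[\zeta]$ on divisors and functions, so that $\tau y=\zeta^{-1}y$. Since $\Pi$ is surjective, we may take $\dv(G)=p(\tau-1)D'$ with $D'$ a divisor of degree zero. Then $pD'$ is in the class $[t]$. The norm of $G$ to $\BC_p(x)$ is constant, and after scaling $G$ it is $1$. By Hilbert's Theorem 90, $G=\tau H/H$ for some function $H$. The divisor $\dv(H)-pD'$ is $\tau$-invariant. After multiplying $H$ by an element of $\BC_p(x)^\times$, we may therefore assume that $H\in\CR^\times$ and
\[\dv(H)=pD'-\sum_ib_i'(O_i-O_\infty).\]
Then $D_{b'}=[t]=D_b$, and the norm of $H$ is $\prod(x-e_i)^{-b_i'}$ times a $p$-th power. Since $\tau$ acts trivially on the residue field of $\CR$, this norm reduces to $\wt H^p$. Hence the element $\wt H^p$ of $k(x_B)$ has logarithmic differential $-\eta_B(b')$.

Write $\partial H/H=\sum_{h=0}^{p-1}y_B^h\psi_h$ with $\psi_h\in\CR_0$. The $p$-th power map $k(x_B^{1/p})\to k(x_B)$ is an isomorphism of fields, and it carries the reduction of $\partial$ to $\wt f_B\,d/d\wt f_B$. Thus
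\[-\eta_B(b')=\sum_{h=0}^{p-1}\wt f_B^{\,h}\,\wt\psi_h^{\,p}\,\frac{d\wt f_B}{\wt f_B},\qquad\text{and so}\qquad-\CC\big(\wt f_B^{-h}\eta_B(b')\big)=\wt\psi_h\,\frac{d\wt f_B}{\wt f_B}.\]
For $h\neq0$ we may replace $b'$ by $b$ in the second formula, because $\eta_B(b')-\eta_B(b)$ is a multiple of $d\wt f_B/\wt f_B$. Finally,
\[\partial G/G=(\tau-1)(\partial H/H)=\sum_h(\zeta^{-h}-1)\,y_B^h\psi_h.\]
Compare components in (\ref{coleman}), and use $|p|<\theta$ and $dy/y=df_B/(pf_B)$.
\end{proof}

\begin{lem}\label{residues}
Let $B$ be a vertex.
\begin{itemize}
\item[1.] If $a\in k$ is not a direction, then $\CC(\wt f_B^{-1}\eta_B(b))$ has order $0$ at $a$ for some $b$.
\item[2.] If $a$ is a direction and $h\,\ord_a(\wt f_B)=1+pq$ with $q\in\BZ$, then $\CC(\wt f_B^{-h}\eta_B(b))$ has order $-1-q$ at $a$ for some $b$.
\end{itemize}
\end{lem}
\begin{proof}
Let $V$ be the $k$-span of the $\eta_B(b)$. It has dimension $r$. For $\eta\in V$, the form $\eta/\wt f_B$ is regular at $\infty$ and has poles of order at most $w_l+1<p$. If $\rho_l$ is its residue at $a_l$, then
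\[\sum_l\rho_l=0,\qquad\CC(\eta/\wt f_B)=\sum_l\rho_l^{1/p}\frac{dx_B}{x_B-a_l}.\]
Suppose all the $\rho_l$ vanish. Integrating the partial fraction expansion gives $\eta/\wt f_B=d(A/\wt f_B)$ for a polynomial $A$ with $\deg A<\deg\wt f_B<p$. Then $\eta=dA-A\,d\wt f_B/\wt f_B$. If $A$ were not constant, this would have a pole of order $\deg A+1\geq2$ at $\infty$. So the kernel of $\eta\mapsto(\rho_l)$ is the line spanned by $d\wt f_B/\wt f_B$, and the image is the whole hyperplane $\sum\rho_l=0$. The linear form $\sum\rho_l(a-a_l)^{-p}$ is nonzero on this hyperplane, and hence it is nonzero at some $\eta_B(b)$. This proves the first assertion.

For the second, choose $b$ such that $\eta_B(b)$ has exactly two poles, at two directions other than $a$. It then has order $0$ at $a$. So $\wt f_B^{-h}\eta_B(b)$ has order $-1-pq$ there, and its image under $\CC$ has order $-1-q$.
\end{proof}

Put $\nu=p\theta$. Proposition \ref{cartier} shows that at every vertex
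\begin{equation}\label{upper}
\|\omega_{t,h}\|_B\leq\nu\quad\text{for all }t\text{ and }h,\qquad\|\omega_{t,h}\|_B<\nu\quad\text{if }[t]\in N_B.
\end{equation}

\subsection{The dominant components}

Let $P\in C(\BC_p)$ be different from the $O_i$ and $O_\infty$. Put $R(P)=\min_i|x(P)-e_i|$, and let $B(P)$ be the closed disc with centre $x(P)$ and radius $R(P)$. For $\omega\in\Omega_h$ put
\[|\omega|_P=\left|\frac{\omega}{dx}(P)\right|R(P).\]
The corresponding open disc contains no root of $f$, so $|\omega|_P\leq\|\omega\|_{B(P)}$.

\begin{prop}\label{types}
Let $(P_n)$ be a sequence of such points. After passing to a subsequence, there are real numbers $\nu_n>0$ such that $\|\omega_{t,h}\|_{B(P_n)}\leq\nu_n$ for all $t$ and $h$, and such that one of the following holds.
\begin{itemize}
\item[I.] For some $t$ we have $|\omega_{t,1}|_{P_n}/\nu_n\to1$.
\item[II.] For some $t$ and $h$ we have $|\omega_{t,h}|_{P_n}=\nu_n$ for all $n$. Moreover, let $h$ be any index such that $\limsup\|\omega_{t,h}\|_{B(P_n)}/\nu_n=1$ for some $t$. Then there is a vertex $B$, having a direction of weight $w$ with $hw\equiv1\pmod p$, such that
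\[\limsup\|\omega_{t,h}\|_{B(P_n)}/\nu_n<1\qquad\text{whenever }[t]\in N_B.\]
\end{itemize}
\end{prop}
\begin{proof}
We may assume that one root $e$ of $f$ satisfies $|x(P_n)-e|=R(P_n)$ for all $n$. Write $R_n=R(P_n)$.

Suppose first that $B(P_n)$ is one and the same vertex $B$ for infinitely many $n$. For these $n$ the reduction of $x_B(P_n)$ is not a direction. By Proposition \ref{cartier} and the first part of Lemma \ref{residues}, we have $|\omega_{t,1}|_{P_n}=\nu$ for some $t$, which can be taken from a fixed basis of $T$. So I holds on a subsequence, with $\nu_n=\nu$.

Otherwise we may assume that $R_-<R_n<R_+$, where $R_-$ and $R_+$ are consecutive members of the set consisting of $0$, $\infty$ and the numbers $|e-e_i|$. Let $B_\pm$ be the closed disc with centre $e$ and radius $R_\pm$. It is a vertex unless $R_\pm\in\{0,\infty\}$, and at least one of $B_+$, $B_-$ is a vertex because $s\geq2$. Let $w$ be the sum of the $m_i$ with $|e_i-e|\leq R_-$. Then $w$ is the weight of the direction of $B_+$ containing $e$, and $p-w$ is the weight of the direction $\infty$ of $B_-$.

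On the annulus $R_-<|x-e|<R_+$ expand
\[\omega_{t,h}=\sum_{l\in\BZ}c_l\,y^h(x-e)^l\frac{dx}{x-e}.\]
There $|f|$ is a constant multiple of $|x-e|^w$. So the norm of the $l$-th term on the circle of radius $R$ is a constant multiple of $R^{j/p}$, where
\[j=pl+hw\neq0.\]
Call $j$ the exponent of the term. The norm of $\omega_{t,h}$ at the disc with centre $e$ and radius $R$ is the largest of the norms of its terms. If $R_-=0$, there are no negative exponents, since $\omega_{t,h}$ is holomorphic above $e$. Likewise there are no positive exponents if $R_+=\infty$. Put
\[\alpha_n=(R_n/R_+)^{1/p},\qquad\beta_n=(R_-/R_n)^{1/p},\qquad\kappa_n=\max(\alpha_n,\beta_n),\]
so that $0<\kappa_n<1$. At the radius $R_n$, the term of exponent $j$ has norm at most
\begin{equation}\label{terms}
\|\omega_{t,h}\|_{B_+}\,\alpha_n^{\,j}\quad\text{if }j>0,\qquad\|\omega_{t,h}\|_{B_-}\,\beta_n^{-j}\quad\text{if }j<0.
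\end{equation}
We may assume that $\kappa_n$ converges, and that either $\kappa_n=\alpha_n$ for all $n$ or $\kappa_n=\beta_n$ for all $n$. Let $B_0$ be $B_+$ or $B_-$ accordingly. It is a vertex.

\medskip\noindent{\bf Case 1.} $\lim\kappa_n=1$. By Lemma \ref{residues} there is $t$ with $\|\omega_{t,1}\|_{B_0}=\nu$. This differential has finitely many zeros, and $R_n$ tends to the radius of $B_0$ without reaching it. Hence $|\omega_{t,1}|_{P_n}=\|\omega_{t,1}\|_{B(P_n)}$ for large $n$, and this tends to $\nu$. So I holds with $\nu_n=\nu$.

\medskip\noindent{\bf Case 2.} $\lim\kappa_n<1$. Put $\nu_n=\kappa_n\nu$. By (\ref{upper}) and (\ref{terms}), every term has norm at most $\nu_n$, and the terms with $|j|\geq2$ have norm at most $\kappa_n\nu_n$. A nonzero term with $j=1$ can occur only if $hw\equiv1$ and $B_+$ is a vertex. One with $j=-1$ can occur only if $h(p-w)\equiv1$ and $B_-$ is a vertex. The two congruences exclude each other. The second assertion of II now follows from (\ref{upper}) and (\ref{terms}), with $B=B_+$ or $B=B_-$ respectively.

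For the first assertion, apply the second part of Lemma \ref{residues} to $B_0$ and to its direction $a$ facing the annulus. In the notation of Proposition \ref{cartier}, the Laurent expansion of $\phi$ on the annulus reduces to the Laurent expansion of $\wt\phi$ at $a$. We obtain $t$ and $h$ such that the term of exponent $1$ (if $B_0=B_+$) or $-1$ (if $B_0=B_-$) has norm exactly $\nu$ at $B_0$. At the radius $R_n$ this term has norm $\nu_n$, and all the other terms are smaller. Hence $|\omega_{t,h}|_{P_n}=\nu_n$.
\end{proof}

\subsection{Integrals between conjugate points}\label{conjugate}

Let $E\subset\BC_p$ be a finite extension of $\BQ_p$. For large $n$ let $\gamma$ be the automorphism of $E_n/E$ which raises the $p^n$-th roots of unity to the power $1+p^{n-3}$, and put $\sigma=\gamma^{p^2}$. These generate $\Gal(E_n/E_{n-3})$ and $\Gal(E_n/E_{n-1})$. The phrase ``of trace zero'' always refers to $1+\sigma+\cdots+\sigma^{p-1}$. On the elements of trace zero in a $\BQ[\gamma]$-module, $\gamma-1$ has an inverse given by an element of $\BQ[\gamma]$.

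\begin{lem}\label{ramification}
For $z\in E_n$ we have $|(\sigma-1)z|\leq\theta p^{o(1)}|z|$. If $z$ has trace zero, then
\[|(\sigma-1)z|=\theta p^{o(1)}|z|,\qquad|(\gamma-1)^ez|=\vartheta^ep^{o(1)}|z|,\]
uniformly for $e\in\BZ$.
\end{lem}
\begin{proof}
Write $z=\sum_{0\leq a<p^3}\zeta_{p^n}^az_a$ with $z_a\in E_{n-3}$, where $\zeta_{p^n}$ has order $p^n$. Then $p^3z_a=\Tr_{E_n/E_{n-3}}(\zeta_{p^n}^{-a}z)$. The valuation of the different of $E_n/\BQ_p(\mu_{p^n})$ tends to $0$ by \cite[\S3]{Tate67}. So the different of $E_n/E_{n-3}$ has absolute value $p^{-3+o(1)}$, and
\[|z|\leq\max_a|z_a|\leq p^{o(1)}|z|.\]
The operators $\gamma$ and $\sigma$ multiply the $a$-th summand by the $a$-th power of a root of unity of order $p^3$ and $p$ respectively. The element $z$ has trace zero exactly when $z_a=0$ for $p\mid a$. The lemma follows.
\end{proof}

From now on we assume that $E$ contains $K$, every root $a$ of $ff'$, and the $p$-th roots of the values $f(a)$.

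\begin{prop}\label{integral}
Let $n$ be sufficiently large, and let $P\in C(E_n)$ with $\sigma P\neq P$. There is $\xi\in\BC_p^\times$ such that for all $h$ and all $\omega\in\Omega_h$,
\[\left|\int_{[\sigma P-P]}\omega-\xi\,\frac{\omega}{dx}(P)\right|\leq p^{-1/(4p)}\,\frac{|\xi|}{R(P)}\,\|\omega\|_{B(P)}.\]
\end{prop}
\begin{proof}
We first construct a disc in $C$ which contains $P$ and $\sigma P$. Write $P=(x_0,y_0)$ and $R=R(P)$. Since $P\notin C(E)$, the number $x_0$ is not a root of $ff'$. Let $a$ be a root of $ff'$ nearest to $x_0$, and put
\[X=\frac{x-x_0}{a-x_0},\qquad U=\frac{f(x)}{f(x_0)}=1+c_1X+\cdots+c_dX^d,\qquad\rho=|c_1|.\]
Neither $U$ nor $dU/dX$ vanishes on $|X|<1$. As $d<p$, this gives $|c_j|\leq\rho\leq1$ for all $j$. Hence $W=(U-1)/c_1$ lies in $X+X^2\CO[X]$, and it has an inverse series $X(W)\in W+W^2\CO[[W]]$.

Choose $\pi\in\BC_p$ with $|\pi|=\min(\rho^{1/p},p\rho)$, and put $y=y_0(1+\pi z)$ and $\beta=p\pi/c_1$. The equation of $C$ becomes
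\begin{equation}\label{W}
W=\frac{(1+\pi z)^p-1}{c_1}=\beta z\left(1+\frac{p-1}{2}\pi z+\cdots+\pi^{p-2}z^{p-2}\right)+\frac{\pi^p}{c_1}z^p.
\end{equation}
The right side has coefficients in $\CO$, and at least one of them is a unit. So $|z|<1$ parametrizes an open disc in $C$ with centre $P$. Also (\ref{W}) maps $|z|\leq1$ onto $|W|\leq1$. In particular some $p$-th root $y_a\in E$ of $f(a)$ satisfies $|y_a-y_0|\leq|\pi y_0|$. Applying Lemma \ref{ramification} to $x_0-a$ and to $y_0-y_a$, we find that $\sigma P$ lies in this disc, and that its parameter $z_1\neq0$ satisfies
\[|z_1|\leq\theta p^{o(1)}.\]

Let $\omega=y^h\phi(x)\,dx$ with $1\leq h\leq p-1$, and put $A=\|\omega\|_{B(P)}/R$. On the disc we have
\[\omega=(a-x_0)\beta F(z)\,dz,\qquad F=(1+\pi z)^{h-1}\cdot y_0^h\phi(x)\cdot U\cdot X'(W).\]
The coefficient of $X^j$ in $y_0^h\phi(x)$ has absolute value at most $A(|a-x_0|/R)^j\leq A$. So $F=\sum F_jz^j$ with $|F_j|\leq A$ and $F_0=(\omega/dx)(P)$. Put $\xi=(a-x_0)\beta z_1$. On an open disc, abelian integrals are computed term by term, and therefore
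\[\int_{[\sigma P-P]}\omega=\xi\sum_{j\geq0}F_j\frac{z_1^j}{j+1}.\]
If $j\neq0,p-1$, then $\ord_p(j+1)\leq j/(2p-2)$, so that $|z_1^j/(j+1)|\leq p^{-1/(2p)}$ for large $n$. For $j=p-1$ we have $|z_1^j/(j+1)|\leq p^{o(1)}$. It thus suffices to show that
\[|F_{p-1}|\leq p^{-1/(2p)}A.\]

\noindent{\bf Case 1.} $\rho\geq p^{-1/2}$. Then $|\beta|\leq p^{-1/2}$, and $W\equiv0$ modulo $(\beta,z^p)$ by (\ref{W}). The last three factors of $F$ are power series in $W$. So up to an error of size at most $|\beta|A$, the number $F_{p-1}$ is the coefficient of $z^{p-1}$ in $F_0(1+\pi z)^{h-1}$. This is zero, since $h-1<p-1$.

\medskip\noindent{\bf Case 2.} $\rho<p^{-1/2}$. The polynomial $U$ has a zero with $|X|=R/|a-x_0|$, which gives $1\leq\rho\,(R/|a-x_0|)^d$. Hence $|a-x_0|/R$, $|\pi|$ and $\rho$ are all at most $p^{-1/(2p)}$. Up to the permitted error, the first three factors of $F$ are therefore constant. Since $W\equiv\beta z$ modulo $(\pi,z^p)$, it remains to consider the coefficient of $z^{p-1}$ in $F_0X'(\beta z)$. This lies in $pF_0\CO$, because $X'$ is the derivative of a series with coefficients in $\CO$.
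\end{proof}

\section{Descent in the Cyclotomic Tower}

\subsection{Local descent at $p$}

We first describe a large group of local points whose descent classes can be read off from the Hodge--Tate differentials.

\begin{prop}\label{local}
Let $L\subset\BC_p$ be a finite extension of $\BQ_p$ containing $K$. Let $Z\in\Lie(J)\otimes_KL$ satisfy $|\omega_t(Z)|<\theta$ for all $t\in T$.
\begin{itemize}
\item[1.] There is a unique point $\Exp(Z)\in\wh J$ such that $\chi_t(\Exp Z)=\exp\omega_t(Z)$ for all $t\in T$. It belongs to $J(L)$, and its logarithm is $Z$.
\item[2.] Let $t\in T$ have image $D\in J[p](L)$, and let $u\in L$ satisfy $|u-\omega_t(Z)|<\theta/p$. Then
\[\delta_D(\Exp Z)=\exp(u)\quad\text{in }L^\times/L^{\times p}.\]
\end{itemize}
\end{prop}
\begin{proof}
Choose $Q_0\in\wh J$ with $\log Q_0=Z$. Then $t\mapsto\chi_t(Q_0)\exp(-\omega_t(Z))$ is a $\BZ_p$-linear map $T\to\mu_{p^\infty}$. By the Weil pairing it equals $t\mapsto\chi_t(Q_1)$ for some $Q_1\in J[p^\infty]$. The point $Q=Q_0-Q_1$ has the required values. A point killed by every $\chi_t$ has logarithm zero, so it is torsion, and hence it is zero. Thus $Q$ is unique. It is therefore fixed by $\Gal(\ov L/L)$, and $Q\in J(L)$.

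For the second assertion let $U_\theta=\{v:|v-1|<\theta\}$. This group is Galois stable, it contains all the $\chi_{t'}(Q)$, and it meets $\mu_p$ trivially. Choose $Q'\in\wh J$ with $pQ'=Q$, and put
\[v=\chi_t(Q')\exp\big((u-\omega_t(Z))/p\big).\]
Then $v^p=\exp(u)$ and $v\equiv\chi_t(Q')$ modulo $U_\theta$. For $g\in\Gal(\ov L/L)$ we have $g^{-1}t=t+pt'$ with $t'\in T$, and so
\[e_p(gQ'-Q',D)=\frac{\chi_t(gQ')}{\chi_t(Q')}=\frac{g\big(\chi_t(Q')\chi_{t'}(Q)\big)}{\chi_t(Q')}\equiv\frac{gv}{v}\pmod{U_\theta}.\]
Both ends lie in $\mu_p$, so they are equal.
\end{proof}

By uniqueness, $\Exp$ is additive and is compatible with continuous automorphisms of $\BC_p$.

\subsection{Global descent classes}\label{global}

For the rest of the paper we assume that the Iwasawa $\mu$-invariant of $K_\infty/K$ is zero. By \cite[Proposition 13.23]{Washington} this means that
\begin{equation}\label{mu}
\dim_{\BF_p}\Cl(K_n)[p]\quad\text{is bounded as }n\to\infty.
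\end{equation}
For abelian $K$, this is the theorem of Ferrero and Washington \cite{FW79}.

For large $n$ we define $\gamma,\sigma\in\Gal(K_n/K)$ by their action on roots of unity, as in \S\ref{conjugate}. The group $\Gal(K_n/K)$ is cyclic of $p$-power order, and $\gamma=\gamma_0^{p^m}$ for a generator $\gamma_0$, with $m\to\infty$. In characteristic $p$ we have $\gamma-1=(\gamma_0-1)^{p^m}$. Consequently, for large $n$,
\begin{equation}\label{kills}
\text{$\gamma-1$ kills every $\BF_p[\Gal(K_n/K)]$-module of dimension less than a given bound.}
\end{equation}

Let $S$ be a finite set of rational primes containing $p$ and the primes below the places of bad reduction of $J$. Put
\[\CS_n=\{v\in K_n^\times/K_n^{\times p}:p\mid\ord_{\mathfrak q}(v)\text{ for all primes $\mathfrak q$ not above }S\}.\]
For $D\in J[\Pi]$ we have $\delta_D(J(K_n))\subset\CS_n$. Let $\CS_n^\pm$ be the eigenspaces of complex conjugation. Let $\CS_n^0$ be the subspace of classes which are trivial at all places above $p$.

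\begin{lem}\label{bounded}
The dimensions of $\CS_n^-$ and $\CS_n^0$ are bounded as $n\to\infty$.
\end{lem}
\begin{proof}
The number of primes of $K_n$ above $S$ is bounded. So the classes whose valuations are all divisible by $p$ form a subspace $\CS_n'\subset\CS_n$ of bounded codimension. There is an exact sequence
\[0\longrightarrow\CO_{K_n}^\times/\CO_{K_n}^{\times p}\longrightarrow\CS_n'\longrightarrow\Cl(K_n)[p]\longrightarrow0.\]
Since $K_n$ is a CM field, the minus part of the first term is generated by a root of unity. The $p$-th roots of the elements of $\CS_n'\cap\CS_n^0$ generate an unramified abelian extension of $K_n$, so this space has dimension at most $\dim\Cl(K_n)[p]$. Both assertions now follow from (\ref{mu}).
\end{proof}

Let $\CA_n=J(K_n)\otimes\BZ_p$, and let $\CL_n$ be the pro-$p$ completion of $J(K_n\otimes_\BQ\BQ_p)$. Let $\CA_n'$ be the image of $\CA_n$ in $\CL_n$, and put
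\[\CA_n^{\mathrm{sat}}=\{Q\in\CL_n:p^mQ\in\CA_n'\text{ for some }m\}.\]

\begin{prop}\label{real}
Let $n$ be sufficiently large. For $Q\in\CA_n^{\mathrm{sat}}$ and $D\in J[\Pi]$, the class $\delta_D((\gamma-1)^2Q)$ is the localization at $p$ of an element of $\CS_n^+$.
\end{prop}
\begin{proof}
By (\ref{descent}), the kernel of $\CA_n/\Pi\to\CL_n/\Pi$ embeds in $\Hom(J[\Pi],\CS_n^0)$. It maps onto the kernel of $\CA_n'/\Pi\to\CL_n/\Pi$, which therefore has bounded dimension. The group $\CL_n[\Pi]$ has bounded dimension as well. The exact sequence
\[\CL_n[\Pi]\longrightarrow(\CL_n/\CA_n')[\Pi]\longrightarrow\CA_n'/\Pi\longrightarrow\CL_n/\Pi\]
shows that the kernel of $\Pi$ on the finite group $\CA_n^{\mathrm{sat}}/\CA_n'$ has bounded dimension. Hence so has its cokernel. By (\ref{kills}),
\[(\gamma-1)Q\in\CA_n'+\Pi\CL_n.\]
So $\delta_D((\gamma-1)Q)$ is the localization of an element of $\CS_n$. By Lemma \ref{bounded} and (\ref{kills}) we have $(\gamma-1)\CS_n\subset\CS_n^+$.
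\end{proof}

\subsection{The symmetry of the Hodge--Tate components}

Fix a finite set $\Sigma$ of embeddings $K_\infty\to\BC_p$ which is stable under $\iota\mapsto\ov\iota$ and induces all the places above $p$. For $\iota\in\Sigma$ let $T_\iota$ be the Tate module of the base change of $J$ along $\iota$. The constructions of \S3 apply to it, with $\iota(\zeta)$ in the place of $\zeta$. By Lemma \ref{torsion} we regard $[t]$, for $t\in T_\iota$, as a point of $J(K)$. On $\Lie(J)\otimes_K(K_n\otimes_\BQ\BQ_p)$ we have the norm
\[\|Z\|=\max\{|\omega_{t,h}(\iota Z)|:\iota\in\Sigma,\ t\in T_\iota,\ h\in\BF_p^\times\}.\]
Embeddings which induce the same place give the same contribution, so this norm does not depend on $\Sigma$. It satisfies $\|\Pi Z\|=\theta\|Z\|$. For $D\in J(K_n)$ put $M(D)=\|\log D\|$.

\begin{thm}\label{symmetry}
Assume $(\ref{mu})$, and let $n$ be sufficiently large. Let $D\in J(K_n)$ have trace zero. Let $\iota\in\Sigma$, and let $t\in T_\iota$ and $t'\in T_{\ov\iota}$ satisfy $[t]=[t']$. Then
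\[\left|\int_{\iota D}\omega_{t,h}-\int_{\ov\iota D}\omega_{t',-h}\right|\leq p^{-1/(2p)}M(D)\qquad\text{for all }h\in\BF_p^\times.\]
\end{thm}
\begin{proof}
We begin by replacing the Hodge--Tate differentials by algebraic ones. For each $\iota\in\Sigma$, each $t$ in a basis of $T_\iota$ and each $h$, choose $\omega_{t,h}^\circ\in\Omega_h$ defined over $\ov\BQ_p$, so close to $\omega_{t,h}$ that
\begin{equation}\label{approx}
|(\omega_{t,h}-\omega_{t,h}^\circ)(\iota Z)|\leq p^{-2}\|Z\|
\end{equation}
for all $n$ and $Z$. This is possible because the $\omega_{t,h}$ span the holomorphic differentials. Extend the definition to all $t$ by linearity, and put $\omega_t^\circ=\sum_h\omega_{t,h}^\circ$. Let $E$ be a finite extension of $\BQ_p$, containing the fields $\iota(K)$, over which these forms are defined. For large $n$, each $\iota$ maps $K_n$ into $E_n$ and commutes with $\gamma$. By (\ref{approx}), the norm $\|Z\|$ can be computed with the $\omega_{t,h}^\circ$. So Lemma \ref{ramification} gives
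\[\|(\gamma-1)^eZ\|=\vartheta^ep^{o(1)}\|Z\|\]
for $Z$ of trace zero, uniformly in $e\in\BZ$.

Put $M=M(D)$, which we may assume to be nonzero, and fix $j\in\{1,\dots,p-1\}$. Choose $e\in\BZ$ such that
\begin{equation}\label{scale}
\theta\vartheta^2<\vartheta^e\theta^jM\leq\theta\vartheta,
\end{equation}
and put
\[Z=(\gamma-1)^e\,\Pi^j\log D,\qquad Z_1=(\gamma-1)^2Z.\]
For large $n$ both have norm less than $\theta$. Applying Proposition \ref{local} at each place above $p$, we obtain a point $\Exp(Z)\in\CL_n$. Its logarithm is a rational multiple of the logarithm of a point of $J(K_n)$, so it lies in $\CA_n^{\mathrm{sat}}$. By Proposition \ref{real}, the class $\delta_{[t]}(\Exp Z_1)$ is the localization of some $v\in\CS_n^+$.

Consider the elements
\[u=\omega^\circ_{t^*}(\iota Z_1),\qquad u'=\omega^\circ_{t'^*}(\ov\iota Z_1)\]
of $E_n$. They have trace zero. By (\ref{semilinear}),
\begin{equation}\label{star}
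\omega_{t^*,h}=\frac{p}{\iota(\zeta)^{-h}-1}\,\omega_{t,h},
\end{equation}
and similarly for $t'$. Hence $|u|,|u'|<p^{-1}$. By (\ref{approx}) and the second part of Proposition \ref{local}, we have $\iota(v)=\exp(u)$ and $\ov\iota(v)=\exp(u')$ in $E_n^\times/E_n^{\times p}$. As $v$ is fixed by complex conjugation,
\[\exp(u-u')=\alpha^p\qquad\text{for some }\alpha\in E_n.\]
From $|\alpha^p-1|<p^{-1}$ we get $|\alpha-1|\leq p^{-1/p}$. Lemma \ref{ramification}, applied to $\alpha-1$, gives $|\sigma\alpha/\alpha-1|\leq\theta p^{-1/p+o(1)}<\theta$. Therefore
\[|(\sigma-1)(u-u')|=|p\log(\sigma\alpha/\alpha)|\leq\theta p^{-1-1/p+o(1)}.\]
Using Lemma \ref{ramification} again, we obtain
\begin{equation}\label{difference}
|u-u'|\leq p^{-1-1/p+o(1)}.
\end{equation}

Now $u-u'=(\gamma-1)^{e+2}(I-I')$, where
\[I=\omega^\circ_{t^*}\big(\iota(\Pi^j\log D)\big),\qquad I'=\omega^\circ_{t'^*}\big(\ov\iota(\Pi^j\log D)\big).\]
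Since $p\geq5$, we have $\vartheta^{-4}\leq p^{1/(5p)}$. It follows from Lemma \ref{ramification}, (\ref{scale}) and (\ref{difference}) that, for large $n$,
\[|I-I'|\leq\vartheta^{-4}p^{-1/p+o(1)}\cdot p^{-1}\theta^{j-1}M\leq p^{-1/(2p)}\cdot p^{-1}\theta^{j-1}M.\]

Put $\lambda=\iota(\zeta)-1$. Modulo $\lambda^2$ we have $\iota(\zeta)^h-1\equiv h\lambda$ and $\ov\iota(\zeta)^h-1\equiv-h\lambda$. By (\ref{approx}) and (\ref{star}), up to errors of absolute value at most $\theta M$,
\[\frac{-I}{p\lambda^{j-1}}\ \text{ equals }\ \sum_hh^{j-1}\int_{\iota D}\omega_{t,h},\qquad\frac{-I'}{p\lambda^{j-1}}\ \text{ equals }\ \sum_h(-h)^{j-1}\int_{\ov\iota D}\omega_{t',h}.\]
Since $\theta\leq p^{-1/(2p)}$, we conclude that
\[\left|\sum_{h=1}^{p-1}h^{j-1}\left(\int_{\iota D}\omega_{t,h}-\int_{\ov\iota D}\omega_{t',-h}\right)\right|\leq p^{-1/(2p)}M.\]
This holds for $j=1,\dots,p-1$, and the Vandermonde matrix $(h^{j-1})$ is invertible over $\BZ_p$.
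\end{proof}

\section{The Conjecture of Parshin and Zarhin}

We can now prove (\ref{pz}) under the Hypothesis $(\mathbf R)$.

\begin{thm}\label{main}
Let $p\geq5$ be a prime, and let $K$ be a CM field containing $\mu_p$ such that $K_\infty/K$ has $\mu$-invariant zero. Let $f\in K[x]$ be a polynomial of degree less than $p$ which splits over $K$, has at least two distinct roots, and satisfies the Hypothesis $(\mathbf R)$. Then the curve $C:y^p=f(x)$ has only finitely many points over $K_\infty$.
\end{thm}
\begin{proof}
By Faltings' theorem it suffices to show that $C(K_n)=C(K_{n-1})$ for large $n$. Suppose that for infinitely many $n$ there is $P_n\in C(K_n)$ with $\sigma P_n\neq P_n$. The point $[\sigma P_n-P_n]\in J(K_n)$ has trace zero. For $\iota\in\Sigma$ and $t\in T_\iota$ put
\[I_n^\iota(t,h)=\int_{\iota[\sigma P_n-P_n]}\omega_{t,h}.\]

Pass to a subsequence for which the conclusion of Proposition \ref{types} holds for each of the sequences $(\iota P_n)$, with numbers $\nu_n^\iota$. We say accordingly that $\iota$ has type I or type II. Let $\xi_n^\iota$ be given by Proposition \ref{integral}, and put
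\[M_n^\iota=\frac{|\xi_n^\iota|\,\nu_n^\iota}{R(\iota P_n)}>0.\]
That proposition gives
\begin{equation}\label{size1}
\frac{|I_n^\iota(t,h)|}{M_n^\iota}\leq\frac{\|\omega_{t,h}\|_{B(\iota P_n)}}{\nu_n^\iota}\leq1,
\end{equation}
and also
\begin{equation}\label{size2}
\frac{|I_n^\iota(t,h)|}{M_n^\iota}=\frac{|\omega_{t,h}|_{\iota P_n}}{\nu_n^\iota}\qquad\text{whenever the right side exceeds }p^{-1/(4p)}.
\end{equation}
Let $M_n=\max_\iota M_n^\iota$. Call $\iota$ \emph{dominant} if $M_n^\iota=M_n$ for all large $n$. After passing to a subsequence again, there is a dominant $\iota$. Call a sequence $(a_n)$ in $\BC_p$ \emph{negligible} if $\limsup|a_n|/M_n<1$. The negligible sequences form a group. By Theorem \ref{symmetry} and (\ref{size1}),
\begin{equation}\label{sym}
I_n^\iota(t,h)-I_n^{\ov\iota}(t',-h)\quad\text{is negligible whenever }[t]=[t'].
\end{equation}

Since $\Omega_{-1}=0$, this shows that $I_n^\iota(t,1)$ is negligible for every $\iota$ and $t$. By (\ref{size2}), a dominant embedding therefore cannot have type I.

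Let $\iota$ be dominant. It has type II, so by (\ref{size2}) there are $t$ and $h$ with
\[|I_n^\iota(t,h)|=M_n\qquad\text{for all large }n.\]
Choose $t'\in T_{\ov\iota}$ with $[t']=[t]$. By (\ref{sym}) we have $|I_n^{\ov\iota}(t',-h)|=M_n$ for large $n$. So $\ov\iota$ is dominant too, and it has type II. Now apply the second assertion of type II, together with (\ref{size1}), to the index $h$ at $\iota$ and to the index $-h$ at $\ov\iota$. We obtain
\begin{itemize}
\item[--] a vertex $B$ for $\iota$, with a direction of weight $w\equiv1/h\pmod p$, such that $I_n^\iota(t_1,h)$ is negligible whenever $[t_1]\in N_B$;
\item[--] a vertex $B'$ for $\ov\iota$, with a direction of weight $w'\equiv-1/h\pmod p$, such that $I_n^{\ov\iota}(t_2',-h)$ is negligible whenever $[t_2']\in N_{B'}$.
\end{itemize}

The Hypothesis $(\mathbf R)$ says that $|\iota(e_i-e_j)|=|\ov\iota(e_i-e_j)|$ for all $i$ and $j$. These distances determine which roots lie in a vertex and how they are distributed among its directions. So $B'$ corresponds to a vertex $B''$ for $\iota$, with the same weights and with $N_{B''}=N_{B'}$. Since $0<w,w'<p$, we have $w+w'=p$, and in particular $w\neq w'$. A vertex has at least three directions, with positive weights of sum $p$, so it cannot have both $w$ and $w'$ among its weights. Hence $B''\neq B$, and Lemma \ref{two-vertices} gives
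\[N_B+N_{B'}=J[\Pi].\]

Write $t=t_1+t_2$ with $[t_1]\in N_B$ and $[t_2]\in N_{B'}$. Then $I_n^\iota(t_1,h)$ is negligible by the choice of $B$. Also $I_n^\iota(t_2,h)$ is negligible, by (\ref{sym}) and the choice of $B'$. Their sum $I_n^\iota(t,h)$ is thus negligible, although it has absolute value $M_n$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-intro}]
Replace $K$ by $K(\mu_p)$. This is an abelian CM field, and its $\mu$-invariant is zero by \cite{FW79}. So Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples-intro}]
The quotient $(e_i-e_j)/(\ov e_i-\ov e_j)$ equals $1$ if $e_i$ and $e_j$ are real, and it equals $-e_ie_j$ if they are roots of unity. In either case the Hypothesis $(\mathbf R)$ holds for every $p$. In general these quotients are finitely many nonzero algebraic numbers, and they are units above all but finitely many primes.
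\end{proof}

\end{document}
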